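\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\title{On detecting linear dependence by one linear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Banaszak and Kraso\'n on detecting linear dependence in Mordell--Weil groups by reduction maps. Their bound on the multiplicities of the simple factors means that some linear form on the Tate module vanishes on no nonzero Galois orbit. Composing the Kummer pairing with this form reduces the theorem to linear algebra over $\Z_l$.
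\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the following theorem of G.~Banaszak and P.~Kraso\'n [BK, Theorem A]. We write $r_v$ for the reduction map at a prime $v$ of good reduction.

\begin{thmA}
Let $A$ be an abelian variety over a number field $F$. Suppose that over a finite extension $F'/F$ it becomes isogenous to $A_1^{e_1}\times\dots\times A_t^{e_t}$, where the $A_i$ are simple and pairwise nonisogenous. Put $D_i:=\End_{F'}(A_i)\otimes\Q$ and suppose that
\begin{equation}\label{bound}
e_i\le \dim_{D_i}H_1(A_i(\C);\Q)\qquad (1\le i\le t).
\end{equation}
If a point $P\in A(F)$ and a subgroup $\Lambda\subset A(F)$ satisfy $r_v(P)\in r_v(\Lambda)$ for almost all primes $v$ of $F$, then $P\in\Lambda+A(F)_{\tor}$.

In particular, when $\Lambda$ contains $A(F)_{\tor}$, we have $P\in\Lambda$ if and only if $r_v(P)\in r_v(\Lambda)$ for almost all $v$.
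\end{thmA}

The $A_i$ need only be simple and pairwise nonisogenous over $F'$. This includes the case where they are so over $\overline F$.

The model for Theorem A is the theorem of A.~Schinzel [Sch] for the multiplicative group. W.~Gajda asked in 2002 for its analogue on abelian varieties. T.~Weston [We] proved the analogue up to torsion when $\End_F(A)$ is commutative. Results under other restrictions on $A$ or $\Lambda$ appear in [BGK], [GG], [B] and [Pe1]. P.~Jossen [Jo2] used $1$-motives to treat geometrically simple varieties, for which he also removed the torsion ambiguity. The examples of [BK, Proposition 6.2] and [JP] show that \eqref{bound} cannot be dropped. See [Pe2] for a survey.

The proofs in [We] and [BK] begin with a homomorphism $\pi\colon A(F)\to\Z$ that separates $P$ from $\Lambda$ modulo a prime power $l^k$, and so does ours. In [BK], $\pi$ is then lifted through the trace to a map which is linear over the endomorphism algebra. The Mordell--Weil group, tensored with $\Q$, is decomposed into simple modules adapted to the lift. An open image theorem in Kummer theory is used to find primes at which the $l$-parts of the reductions of the generators are prescribed torsion points. Finally, the indices of several lattices are estimated over a splitting field of the $D_i$.

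We omit all these steps and realize $\pi$ itself by a Galois element. Condition \eqref{bound} provides a linear form $f$ on $T_l(A)$ that vanishes on no nonzero Galois orbit (Lemma \ref{form}). The Kummer pairing $\langle\sigma,x\rangle$ therefore stays nondegenerate in $x$ after composition with $f$. By duality over $\Z_l$,
\[
l^m\pi=f(\langle\sigma,\cdot\,\rangle)
\]
for some $\sigma$ and $m$ (Proposition \ref{realize}). A prime whose Frobenius element is close enough to $\sigma$ then separates $P$ from $\Lambda$. The action of $\End_F(A)$ on $A(F)$ is never used.

This use of $f$ is the contribution of the paper. The two lemmas of section 3 are known, and we include their short proofs. Lemma \ref{nondeg} is the central element argument of C.-H.~Sah [Sa]. Lemma \ref{cheb} is the usual link between Frobenius elements and division points, cf.\ [We, \S1.3]. Proposition \ref{realize} is a scalar substitute for the open image theorem of Bashmakov--Ribet type (see [Ri] and [BK, Lemma 3.2]), and it uses semisimplicity in the same spirit. Composition with linear forms, followed by duality, also appears in the preprint [Jo1, Lemma 3.5]. There all forms are used at once, with no hypothesis on $A$, and the resulting general claim is refuted by the examples above. For us it is essential that $f$ is fixed, so that the composites form a group.

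The results quoted without proof are listed in section 2. All of them are also used in [BK].

\section{Notation and quoted results}

The assumption on $P$ and $\Lambda$ is inherited by $F'$. Moreover, if $Q\in\Lambda$ and $P-Q\in A(F')_{\tor}$, then $P-Q\in A(F)_{\tor}$. So we may and do assume that $F'=F$.

Fix $\overline F\subset\C$ and put $G:=\Gal(\overline F/F)$. By the Mordell--Weil theorem $A(F)$ is finitely generated, so
\[
\Omega:=A(F)/A(F)_{\tor}
\]
is free of finite rank. For a prime number $l$ put
\[
\Omega_l:=\Omega\otimes\Z_l,\qquad T:=\varprojlim A[l^n],\qquad V:=T\otimes_{\Z_l}\Q_l,
\]
and let $H$ be the kernel of $G\to\Aut(T)$. It is a compact normal subgroup of $G$, and it fixes every $A[l^n]$ pointwise.

We use the Chebotarev density theorem and two standard facts. First, $V\cong H_1(A(\C);\Q)\otimes\Q_l$, compatibly with endomorphisms. Second, at a prime of good reduction not dividing $l$, reduction maps $A[l^n]$ bijectively onto the $l^n$-torsion of the reduced variety [ST, \S1]. We also use the following two theorems, valid for every abelian variety over a number field and every $l$.

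\begin{theorem}[Faltings {[Fa, Satz 3, Satz 4]}]\label{faltings}
The $\Q_l[G]$-module $V$ is semisimple, and the natural map $\End_F(A)\otimes\Q_l\to\End_G(V)$ is an isomorphism.
\end{theorem}

\begin{theorem}[Bogomolov {[Bo, Corollaire 1]}]\label{bogomolov}
The image of $G$ in $\Aut(T)$ contains an open subgroup of the group $\Z_l^\times$ of homotheties. In particular, some $\tau\in G$ acts on $T$ as multiplication by an integer $u>1$.
\end{theorem}

\section{The Kummer pairing and the reduction map}

Condition \eqref{bound} is not needed in this section. For $\sigma\in H$ and $Q\in A(F)$, choose points $R_n\in A(\overline F)$ with $l^nR_n=Q$ and put
\[
\langle\sigma,Q\rangle:=(\sigma R_n-R_n)_n .
\]
Since $H$ fixes $A[l^n]$, this sequence does not depend on the choices, belongs to $T$, and is additive in both $\sigma$ and $Q$. It is continuous in $\sigma$. It vanishes for torsion $Q$ because $T$ is torsion free. So it extends to a pairing $H\times\Omega_l\to T$ which is $\Z_l$-linear in the second variable. For $\gamma\in G$, computing $\langle\sigma,Q\rangle$ with the points $\gamma^{-1}R_n$ gives
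\begin{equation}\label{conj}
\gamma\langle\sigma,x\rangle=\langle\gamma\sigma\gamma^{-1},x\rangle
\qquad(\sigma\in H,\ x\in\Omega_l).
\end{equation}

\begin{lemma}\label{nondeg}
If $x\in\Omega_l$ and $\langle\sigma,x\rangle=0$ for all $\sigma\in H$, then $x=0$.
\end{lemma}

\begin{proof}
Take $\tau$ and $u$ as in Theorem \ref{bogomolov}. Given $n\ge1$, choose $Q\in A(F)$ whose class is congruent to $x$ modulo $l^n\Omega_l$, and choose $R\in A(\overline F)$ with $l^nR=Q$. Then $\langle\sigma,Q\rangle\in l^nT$ for all $\sigma\in H$, which means that $H$ fixes $R$. As $\tau$ is central in $G/H$, we get for every $\gamma\in G$
\[
(\gamma-1)(\tau-u)R=(\tau-u)(\gamma-1)R=0,
\]
where the last equality holds because $(\gamma-1)R\in A[l^n]$. Thus $(\tau-u)R\in A(F)$, and multiplication by $l^n$ gives $(1-u)Q\in l^nA(F)$. Hence $(1-u)x\in l^n\Omega_l$ for all $n$, so $x=0$.
\end{proof}

\begin{lemma}\label{cheb}
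Suppose that $r_v(P)\in r_v(\Lambda)$ for almost all $v$. Then for every $\sigma\in H$ and $n\ge1$ there is $Q\in\Lambda$ such that $\langle\sigma,P-Q\rangle\in l^nT$.
\end{lemma}

\begin{proof}
Let $L$ be the field generated over $F$ by all points $R$ with $l^nR\in A(F)$. The extension $L/F$ is Galois, and it is finite since $A(F)$ is finitely generated. By Chebotarev's theorem, $\sigma|_L$ is the Frobenius element of infinitely many primes $w$ of $L$. Choose such a $w$ over a prime $v\nmid l$ of good reduction for which $r_v(P)=r_v(Q)$ with some $Q\in\Lambda$.

Take $R\in A(L)$ with $l^nR=P-Q$. Then $l^nr_w(R)=0$, so after changing $R$ by an element of $A[l^n]$ we may assume that $r_w(R)=0$. Since $\sigma$ fixes $w$, it preserves the kernel of $r_w$. Thus $\sigma R-R$ is a point of $A[l^n]$ that reduces to $0$, and so it is $0$. This point is the image of $\langle\sigma,P-Q\rangle$ in $T/l^nT=A[l^n]$.
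\end{proof}

\section{A linear form on the Tate module}

From now on $A$ satisfies \eqref{bound}. This hypothesis enters only through the next lemma.

\begin{lemma}\label{form}
There is a $\Z_l$-linear map $f\colon T\to\Z_l$ with the following property: if $y\in T$ and $f(\gamma y)=0$ for all $\gamma\in G$, then $y=0$.
\end{lemma}

\begin{proof}
Put $U_i:=H_1(A_i(\C);\Q)$. The isogeny gives identifications
\[
H_1(A(\C);\Q)=\bigoplus_{i=1}^tU_i^{e_i},\qquad
\End_F(A)\otimes\Q=\prod_{i=1}^tM_{e_i}(D_i),
\]
with matrices acting on column vectors. Under composition, $\Hom_\Q(U_i,\Q)$ is a right vector space over the division algebra $D_i$, of the same dimension as $U_i$. By \eqref{bound} it contains $D_i$-linearly independent forms $f_{i1},\dots,f_{ie_i}$. Define $f$ on $\bigoplus_iU_i^{e_i}$ by
\[
f\bigl((y_{ij})\bigr):=\sum_{i,j}f_{ij}(y_{ij}).
\]
For $\alpha=(\alpha^{(i)}_{jk})\in\prod_iM_{e_i}(D_i)$, the restriction of $f\circ\alpha$ to the $k$-th copy of $U_i$ is $\sum_jf_{ij}\circ\alpha^{(i)}_{jk}$. Hence the $\Q$-linear map $\alpha\mapsto f\circ\alpha$ is injective. Extend scalars to $\Q_l$. By Theorem \ref{faltings} we obtain a form $f\colon V\to\Q_l$ such that $\alpha\mapsto f\circ\alpha$ is injective on $\End_G(V)$. After multiplying $f$ by a power of $l$ we have $f(T)\subset\Z_l$.

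Suppose that $f$ vanishes on the orbit $Gy$. Since $V$ is semisimple, the $\Q_l$-span of $Gy$ is the image of a projection $\alpha\in\End_G(V)$. Then $f\circ\alpha=0$, so $\alpha=0$ and $y=0$.
\end{proof}

\begin{proposition}\label{realize}
Let $f$ be as in Lemma \ref{form}. For every $\pi\in\Hom_{\Z_l}(\Omega_l,\Z_l)$ there are $\sigma\in H$ and $m\ge0$ such that
\[
f(\langle\sigma,x\rangle)=l^m\pi(x)\qquad\text{for all }x\in\Omega_l .
\]
\end{proposition}

\begin{proof}
The map $\sigma\mapsto f(\langle\sigma,\cdot\,\rangle)$ is a continuous homomorphism from the compact group $H$ to $\Hom_{\Z_l}(\Omega_l,\Z_l)$. Its image $M$ is a closed subgroup, hence a $\Z_l$-submodule. It suffices to show that $M$ has full rank.

If it does not, some nonzero $x\in\Omega_l$ is annihilated by every element of $M$. Then \eqref{conj} gives
\[
f(\gamma\langle\sigma,x\rangle)=f(\langle\gamma\sigma\gamma^{-1},x\rangle)=0
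\qquad(\gamma\in G,\ \sigma\in H).
\]
By Lemma \ref{form}, $\langle\sigma,x\rangle=0$ for all $\sigma\in H$. This contradicts Lemma \ref{nondeg}.
\end{proof}

\section{Detecting linear dependence}

\begin{proof}[Proof of Theorem A]
Suppose that $r_v(P)\in r_v(\Lambda)$ for almost all $v$, but that $P\notin\Lambda+A(F)_{\tor}$. Choose a basis $P_1,\dots,P_s$ of $\Omega$ such that the image of $\Lambda$ is $\sum_j\Z d_jP_j$ with integers $d_j\ge0$. Write the class of $P$ as $\sum_jn_jP_j$. For some $j$ we have $n_j\notin d_j\Z$, so some prime power $l^k$ divides $d_j$ but not $n_j$. (This holds also when $d_j=0$.) The $j$-th coordinate is then a homomorphism $\pi\colon A(F)\to\Omega\to\Z$ such that
\begin{equation}\label{sep}
l^k\nmid\pi(P-Q)\qquad\text{for all }Q\in\Lambda.
\end{equation}

For this $l$, apply Proposition \ref{realize} to the $\Z_l$-linear extension of $\pi$, obtaining $\sigma$ and $m$. By Lemma \ref{cheb} there is $Q\in\Lambda$ with $\langle\sigma,P-Q\rangle\in l^{m+k}T$. Therefore
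\[
l^m\pi(P-Q)=f(\langle\sigma,P-Q\rangle)\in l^{m+k}\Z_l,
\]
which contradicts \eqref{sep}. This proves the first assertion. The second follows, since $P\in\Lambda$ implies $r_v(P)\in r_v(\Lambda)$ at every prime of good reduction.
\end{proof}

\begin{corollary}[Weston {[We]}]
The conclusion of Theorem A holds for every abelian variety $A/F$ with $\End_F(A)$ commutative.
\end{corollary}

\begin{proof}
Decompose $A$ up to isogeny over $F$. Commutativity forces every $e_i$ to be $1$, so \eqref{bound} holds.
\end{proof}

\begin{remark}
In Theorem A the exceptional primes may form any set of Dirichlet density $0$. Indeed, the primes of $F'$ above such a set again have density $0$, while Chebotarev's theorem supplies a set of primes $v$ of positive density in Lemma \ref{cheb}.
\end{remark}

\begin{remark}
The conclusion of Lemma \ref{form} says that $f$ generates the dual of $V$ as a $\Q_l[G]$-module. Conversely, the existence of such an $f$ implies \eqref{bound}. The image of any $\alpha\in\End_G(V)$ is $G$-stable, so $f\circ\alpha=0$ forces $\alpha=0$. Hence $M_{e_i}(D_i)\otimes\Q_l$ embeds in the dual of $U_i^{e_i}\otimes\Q_l$, which gives $e_i^2\dim_\Q D_i\le e_i\dim_\Q U_i$. Thus the bound of Banaszak and Kraso\'n holds exactly when the dual of $V$ is a cyclic Galois module.
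\end{remark}

\end{document}
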